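\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\GH}{\Gamma\backslash\mathbb{H}^2}
\DeclareMathOperator{\arcosh}{arcosh}

\title[Square root cancellation by half-order integration]{Square root cancellation in the hyperbolic lattice counting problem by half-order integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a cocompact Fuchsian group and a fixed point $w$, Chatzakos and Dimakis proved that the error term in the hyperbolic lattice counting problem satisfies
\[
E(X;z,w)=O\big(X^{1/2}(\log X)^{3/2}(\log\log X)^{1/2+\epsilon}\big)
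\]
for almost every $z$. We give a short proof of this theorem. The counting function is the half-order integral of the wave kernel. One application of the Cauchy--Schwarz inequality therefore bounds the error term by an increasing function of $X$, whose average over $z$ is controlled by Parseval's identity. The proof needs no maximal inequality, no estimates for Legendre functions and no pre-trace formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Let $\Gamma\le \mathrm{PSL}(2,\R)$ be a cocompact Fuchsian group. Write $\rho$ for the distance and $\mu$ for the area measure on the hyperbolic plane $\HH$, and put
\[
\xi(z,w)=2\cosh\rho(z,w)=2+\frac{|z-w|^2}{\Im(z)\Im(w)}.
\]
The hyperbolic lattice counting problem concerns the function
\[
N(X;z,w)=\#\{\gamma\in\Gamma:\ \xi(z,\gamma w)\le X\}.
\]
Let $\{\phi_j\}$ be an orthonormal basis of $L^2(\GH)$ consisting of real eigenfunctions of the positive Laplacian, with eigenvalues $\lambda_j=1/4+t_j^2\to\infty$. We take $t_j>0$ if $\lambda_j>1/4$. Otherwise we write $t_j=i(s_j-1/2)$ with $1/2\le s_j\le 1$. With $X=2\cosh R$, the main term is
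\begin{equation}\label{mainterm}
\begin{split}
M(X;z,w)={}&\sum_{1/2<s_j\le1}\sqrt{\pi}\,\frac{\Gamma(s_j-1/2)}{\Gamma(s_j+1)}\,\phi_j(z)\phi_j(w)X^{s_j}\\
&+2\int_{-R}^{R}\sqrt{X-2\cosh r}\,dr\sum_{\lambda_j=1/4}\phi_j(z)\phi_j(w),
\end{split}
\end{equation}
and the error term is $E(X;z,w)=N(X;z,w)-M(X;z,w)$. The second line of \eqref{mainterm} is visibly $O(X^{1/2}\log X)$.

Selberg proved that $E(X;z,w)=O(X^{2/3})$, see \cite[Chapter 12]{Iwaniec}. The expected bound is $O(X^{1/2+\epsilon})$, in line with the results of Phillips and Rudnick \cite{PR} and of Chamizo \cite{Chamizo}. For the modular group and certain pairs of Heegner points, a power of $\log X$ was saved over Selberg's bound in \cite{CCLR}. Chatzakos and Dimakis then reached the expected exponent for almost all points.

\begin{theorem}[{\cite[Theorem 1.2]{CD}}]\label{thmCD}
For every cocompact Fuchsian group $\Gamma$ and every $w\in\HH$ there is a set $B_w\subset\GH$ of full measure such that, for all $z\in B_w$ and all $\epsilon>0$,
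\[
E(X;z,w)=O_{\Gamma,w,z,\epsilon}\big(X^{1/2}(\log X)^{3/2}(\log\log X)^{1/2+\epsilon}\big)
\qquad (X\to\infty).
\]
\end{theorem}

Their method has since been carried over to higher rank by Chatzakos, Dimakis and Katsivelos \cite{CDK}. Voskou \cite{Voskou} formulated it abstractly and applied it to other hyperbolic counting problems.

\subsection{The main result}

We give a simpler proof of Theorem \ref{thmCD}, in the following form.

\begin{theorem}\label{thmmain}
Let $\Gamma$ be a cocompact Fuchsian group and let $w\in\HH$. There is an integrable function $C_w:\GH\to[0,\infty]$ such that, for all $z$ and all real $X\ge16$,
\[
|E(X;z,w)|^2\ll_{\Gamma,w}\big(1+C_w(z)\big)\,X(\log X)^3(\log\log X)(\log\log\log X)^2 .
\]
\end{theorem}

Theorem \ref{thmCD} follows at once, with $B_w=\{z:C_w(z)<\infty\}$. The triple logarithm only serves to treat all $\epsilon$ together. Bounds of this shape appear in \cite{Voskou} and are also within reach of the method of \cite{CD}. The contribution of this note is the proof.

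\subsection{Comparison of the methods of proof}

The difficulty in Theorem \ref{thmCD} is that one null set must serve for all $X$. In \cite{CD} the smoothed kernels are expanded by the pre-trace formula, and the expansion is cut into dyadic blocks. Estimates for the spherical transform of a disc and for its radial derivative, together with a Sobolev inequality, give a maximal estimate for each block on each unit interval of radii. The blocks are then summed and the Borel--Cantelli lemma is applied. A second route, used for counting at a cusp in \cite{Voskou}, is the argument of Schmidt \cite{Schmidt}. It requires mean square bounds for the increments of the error term, followed by a binary decomposition of the range of $X$ and again the Borel--Cantelli lemma.

We start instead from the beta integral $\int_a^X(X-x)^{-1/2}(x-a)^{-1/2}dx=\pi$. Away from the jumps of $N$ it gives
\begin{equation}\label{idea}
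N(X;z,w)=\frac1\pi\int_2^X\frac{1}{\sqrt{X-x}}\sum_{\xi(z,\gamma w)<x}\frac{1}{\sqrt{x-\xi(z,\gamma w)}}\,dx .
\end{equation}
Up to a constant, the inner sum is the wave kernel of $\GH$ at time $r=\arcosh(x/2)$, with the elementary spherical transform $\sin(tr)/t$. Each of the two factors in \eqref{idea} fails to be square integrable by a logarithm only, and averaging each over a unit interval repairs this. After the small eigenvalues are removed, Cauchy--Schwarz bounds $|E(X;z,w)|^2$ essentially by
\[
\log X\int_2^{X+2}V(x;z)^2\,dx,
\]
where $V$ is what remains of the averaged wave kernel. This integral increases with $X$, so there is no supremum left to estimate. It suffices to know the $L^2$-norm of $V(x;\cdot)$ for one $x$ at a time. The only results on automorphic forms that we quote are the existence of the basis $\{\phi_j\}$ and Selberg's formula \eqref{selberg}.

\begin{remark}
The ingredients have a history. As in \cite{CD}, the saving comes from orthogonality in $z$ with $w$ fixed. The wave equation was used for lattice counting by Lax and Phillips \cite{LP}. Cherubini and Risager \cite{CR} studied fractional integrals of the normalized error term, whereas we use a fractional derivative. Bounding a supremum by writing the function as a fractional integral and applying Cauchy--Schwarz or H\"older is a classical device. It occurs for Riesz means \cite[Chapter VII]{SW}, for spherical means \cite{Stein}, and in the factorization method for stochastic convolutions \cite{DKZ}. Its discrete counterpart is the square root of the summation matrix, see \cite{HKU} and the references there. We use the device at the endpoint order $1/2$, where it turns the disc into the wave kernel. We are not aware of an earlier proof of Theorem \ref{thmCD} along these lines.
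\end{remark}

\subsection{Limitations of the method}

Like the original argument, ours gives no information about a prescribed pair $(z,w)$ or about the diagonal $z=w$, and it does not lower the power of $\log X$. We do not treat the further results of \cite{CD} on second moments and on higher dimensions.

\section{Spectral theoretic background}

From now on $\Gamma$ and $w$ are fixed, and implied constants depend only on them. In particular, all estimates are uniform in $z$.

\subsection{The automorphic kernel and the spherical transform}

Let $k$ be a continuous, compactly supported function on $[2,\infty)$. Its spherical transform is
\begin{equation}\label{transform}
h(t)=\int_\R\int_\R k(v^2+2\cosh r)\,e^{irt}\,dv\,dr .
\end{equation}
This is the integral of $k(\xi(z,i))\,\Im(z)^{1/2+it}$ over $\HH$, written in the coordinates $z=ve^{r/2}+ie^r$. Selberg's formula \cite[Section 1.8]{Iwaniec} states that
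\begin{equation}\label{selberg}
\int_{\HH}k(\xi(z,w))\,\phi_j(z)\,d\mu(z)=h(t_j)\,\phi_j(w).
\end{equation}
(It extends from smooth to continuous $k$ by uniform approximation.) By unfolding, \eqref{selberg} is the $j$-th coefficient of the automorphic kernel $z\mapsto\sum_{\gamma}k(\xi(z,\gamma w))$ in the basis $\{\phi_j\}$.

\subsection{Smoothing}

The symbol $*$ denotes ordinary convolution on $\R$. For $\alpha>0$ let $p_\alpha(x)=x^{\alpha-1}/\Gamma(\alpha)$ if $x>0$, and $p_\alpha(x)=0$ otherwise. Thus $p_1$ is the unit step function, and the beta integral says that
\[
p_\alpha*p_\beta=p_{\alpha+\beta}.
\]
Let $\chi$ be the indicator function of $[0,1]$ and put $x_+=\max(x,0)$. We work with
\[
f(x)=(\chi*p_{1/2})(x)=\frac{2}{\sqrt\pi}\Big(\sqrt{x_+}-\sqrt{(x-1)_+}\Big).
\]
This function is continuous and nonnegative, vanishes for $x\le0$, and is $O((1+x)^{-1/2})$ for $x\ge0$. Hence, for $Y\ge2$,
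\begin{equation}\label{fnorms}
\int_0^Yf(x)\,dx\ll Y^{1/2},\qquad \int_0^Yf(x)^2\,dx\ll\log Y .
\end{equation}
Define the averaged wave kernel by
\[
W(x;z)=\sum_{\gamma\in\Gamma}f\big(x-\xi(z,\gamma w)\big).
\]
The sum is locally finite, so $W$ is continuous on $\R\times\GH$. It vanishes for $x\le2$.

The function $f*f=\chi*\chi*p_1$ takes values in $[0,1]$, equals $0$ on $(-\infty,0]$ and equals $1$ on $[2,\infty)$. Convolving in the first variable, we have $(f*W)(X;z)=\sum_\gamma(f*f)(X-\xi(z,\gamma w))$, and so
\begin{equation}\label{sandwich}
(f*W)(X;z)\le N(X;z,w)\le(f*W)(X+2;z).
\end{equation}

\subsection{The spectral expansion}

Put $r(y)=\arcosh(y/2)$ for $y\ge2$, and $r(y)=0$ for $y<2$.

\begin{lemma}\label{lemtransform}
The $j$-th coefficient of $W(x;\cdot)$ is $h_x(t_j)\phi_j(w)$, where
\begin{equation}\label{hx}
h_x(t)=2\sqrt\pi\int_{x-1}^{x}\frac{\sin(t\,r(y))}{t}\,dy
\end{equation}
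and the integrand is read as $r(y)$ when $t=0$. For $t>0$ and $x\ge2$,
\begin{equation}\label{hxbound}
|h_x(t)|\ll\min\big(t^{-1},\,x\,t^{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
For real $a$, the substitution $u=v^2$ gives
\[
\int_\R f(a-v^2)\,dv=\sqrt\pi\,(f*p_{1/2})(a)=\sqrt\pi\,(\chi*p_1)(a).
\]
Take $a=x-2\cosh r$. By \eqref{transform}, the spherical transform of $k(\xi)=f(x-\xi)$ is
\[
\sqrt\pi\int_\R\int_{x-1}^xp_1(y-2\cosh r)\,e^{irt}\,dy\,dr
=\sqrt\pi\int_{x-1}^x\int_{-r(y)}^{r(y)}e^{irt}\,dr\,dy,
\]
which is \eqref{hx}. The first bound in \eqref{hxbound} is trivial. For the second, substitute $y=2\cosh r$ and integrate by parts:
\[
\bigg|\int_{r(x-1)}^{r(x)}\sin(tr)\,2\sinh r\,dr\bigg|\le\frac{4\sinh r(x)}{t}\le\frac{2x}{t}.\qedhere
\]
\end{proof}

\subsection{The main term}

We separate the finitely many small eigenvalues by setting
\[
W_0(x;z)=\sum_{\lambda_j\le1/4}h_x(t_j)\,\phi_j(z)\phi_j(w),\qquad V=W-W_0 .
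\]
Both functions are real and continuous, and both vanish for $x\le2$.

\begin{lemma}\label{lemmain}
For $2\le X\le Y\le X+2$ we have
\[
(f*W_0)(Y;z)=M(X;z,w)+O(X^{1/2}\log X).
\]
\end{lemma}

\begin{proof}
Each $\phi_j$ is bounded, so we may treat one eigenvalue at a time. Let $s=s_j>1/2$ and $\tau=s-1/2$. If $x\ge0$ and $x-1\le y\le x$, then $|e^{r(y)}-x|\le2$, and hence $2\sinh(\tau r(y))=x^\tau+O(1)$. By \eqref{hx},
\[
h_x(i\tau)=\frac{\sqrt\pi}{\tau}\,x^\tau+O(1)=\sqrt\pi\,\Gamma(\tau)\,p_{\tau+1}(x)+O(1).
\]
Since $f*p_{\tau+1}=\chi*p_{s+1}$ and $s\le1$, the first bound in \eqref{fnorms} gives
\begin{align*}
\int_0^Yf(Y-x)\,h_x(i\tau)\,dx
&=\sqrt\pi\,\frac{\Gamma(s-1/2)}{\Gamma(s+1)}\int_{Y-1}^Yy^s\,dy+O(Y^{1/2})\\
&=\sqrt\pi\,\frac{\Gamma(s-1/2)}{\Gamma(s+1)}\,X^s+O(X^{1/2}).
\end{align*}
This matches the first line of \eqref{mainterm}. Finally, $h_x(0)\ll\log Y$ for $x\le Y$. So the eigenvalue $1/4$ contributes $O(X^{1/2}\log X)$ to $f*W_0$, as it does to $M$.
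\end{proof}

\section{The mean square estimate and the proof of Theorem \ref{thmmain}}

\subsection{An $L^2$-bound for the wave kernel}

We need the upper bound in the local Weyl law. It is well known \cite[Proposition 7.2]{Iwaniec}, and the usual proof by Bessel's inequality can be run with the kernel at hand.

\begin{lemma}\label{lemweyl}
For $T\ge1$ we have $\sum_{0<t_j\le T}\phi_j(w)^2\ll T^2$.
\end{lemma}

\begin{proof}
Take $x=2+T^{-2}$. For $2\le y\le x$ we have $\frac12\sqrt{y-2}\le r(y)\le 1/T$. Hence \eqref{hx} gives $h_x(t)\gg\int_2^x\sqrt{y-2}\,dy\gg T^{-3}$ for $0<t\le T$.

Each term of $W(x;z)$ is $O(1/T)$ and vanishes unless $\rho(z,\gamma w)\le1/T$. At most $\#\{\gamma:\rho(w,\gamma w)\le2\}=O(1)$ terms are nonzero. Thus $W(x;\cdot)$ is $O(1/T)$ and is supported on a set of area $O(T^{-2})$. Bessel's inequality now yields
\[
T^{-6}\sum_{0<t_j\le T}\phi_j(w)^2\ll\int_{\GH}W(x;z)^2\,d\mu(z)\ll T^{-4}.\qedhere
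\]
\end{proof}

\begin{proposition}\label{propL2}
For $x\ge2$ we have $\int_{\GH}V(x;z)^2\,d\mu(z)\ll\log x$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemtransform} and Parseval's identity, the integral equals
\[
\sum_{t_j>0}h_x(t_j)^2\,\phi_j(w)^2 .
\]
By \eqref{hxbound}, the finitely many terms with $t_j\le1$ contribute $O(1)$. By \eqref{hxbound} and Lemma \ref{lemweyl}, the terms with $2^m<t_j\le2^{m+1}$ contribute $O(\min(1,x^24^{-m}))$. The sum of these bounds over $m\ge0$ is $O(\log x)$.
\end{proof}

\subsection{Applying the Cauchy--Schwarz inequality}

\begin{proposition}\label{propCS}
For every $z$ and every $X\ge2$,
\[
E(X;z,w)^2\ll\log X\int_2^{X+2}V(x;z)^2\,dx+X(\log X)^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{sandwich} and Lemma \ref{lemmain},
\[
|E(X;z,w)|\le\max_{Y\in\{X,X+2\}}|(f*V)(Y;z)|+O(X^{1/2}\log X).
\]
For either value of $Y$, Cauchy--Schwarz and \eqref{fnorms} give
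\[
(f*V)(Y;z)^2\le\int_0^Yf(x)^2\,dx\int_2^YV(x;z)^2\,dx\ll\log X\int_2^{X+2}V(x;z)^2\,dx.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

Let
\[
\Phi(x)=x(\log x)^2(\log\log x)(\log\log\log x)^2\qquad(x\ge16),
\]
and let $\Phi(x)=\Phi(16)$ for $2\le x\le16$. This function is positive and nondecreasing. Define
\[
C_w(z)=\int_2^\infty\frac{V(x;z)^2}{\Phi(x)}\,dx .
\]
By Tonelli's theorem and Proposition \ref{propL2},
\[
\int_{\GH}C_w(z)\,d\mu(z)\ll\int_2^\infty\frac{\log x}{\Phi(x)}\,dx<\infty .
\]
Since $\Phi$ is nondecreasing, for every $z$ and every $X\ge16$ we have
\[
\int_2^{X+2}V(x;z)^2\,dx\le C_w(z)\,\Phi(X+2)\ll C_w(z)\,\Phi(X).
\]
Proposition \ref{propCS} now gives $E(X;z,w)^2\ll(1+C_w(z))\,\Phi(X)\log X$. This proves Theorem \ref{thmmain}, and with it Theorem \ref{thmCD}. \qed

\begin{remark}
A maximal estimate comes out as a consequence. The right side in Proposition \ref{propCS} increases with $X$, so Proposition \ref{propL2} gives, for $Y\ge2$,
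\[
\int_{\GH}\sup_{2\le X\le Y}E(X;z,w)^2\,d\mu(z)\ll Y(\log Y)^2 .
\]
\end{remark}

\end{document}
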